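\documentclass{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ti}{\tilde\iota}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\chr}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

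\title[Short proofs for Weyl groups of fine gradings]{Short proofs for the Weyl groups of fine gradings on matrix algebras, octonions and the Albert algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elduque and Kochetov determined the Weyl group of every fine grading on a matrix algebra, on the octonions and on the Albert algebra over an algebraically closed field (of characteristic not $2$ for the Albert algebra). We give a shorter and more elementary proof, in the same generality. Three of the four gradings on the Albert algebra are treated with a single family of Peirce reflections, and the fourth with a polynomial identity modulo $3$. Graded modules, Clifford algebras, triality and normal forms for generators of the Okubo algebra are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\FF$ be an algebraically closed field and let $\cA$ be a finite-dimensional $\FF$-algebra, possibly nonassociative. All grading groups below are abelian and written additively.

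\begin{df}
A \emph{grading} $\Gamma$ on $\cA$ by a group $G$ is a family of subspaces with $\cA=\bigoplus_{g\in G}\cA_g$ and $\cA_g\cA_h\subset\cA_{g+h}$. The degrees of the nonzero components form its \emph{support}. Two gradings are \emph{equivalent} if some isomorphism of algebras carries the nonzero components of one onto those of the other. A grading is \emph{fine} if no other grading properly refines it.
\end{df}

\begin{df}
Let $\Aut(\Gamma)$ be the group of automorphisms of $\cA$ that permute the components of $\Gamma$, and let $\Stab(\Gamma)$ be the subgroup that preserves each component. The \emph{Weyl group} of $\Gamma$ is $W(\Gamma)=\Aut(\Gamma)/\Stab(\Gamma)$.
\end{df}

We always grade by the \emph{universal group} $U$ of $\Gamma$ (see \cite{PZ,EKbook}). It is the abelian group generated by the support, with a relation $g+h=k$ whenever $0\ne\cA_g\cA_h\subset\cA_k$. Let us say that $\vphi\in\Aut(\cA)$ \emph{realizes} $\mu\in\Aut(U)$ if $\vphi(\cA_g)\subset\cA_{\mu(g)}$ for all $g\in U$. These inclusions are then equalities. Since the elements of $\Aut(\Gamma)$ respect the defining relations of $U$, we have
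\[
W(\Gamma)=\{\mu\in\Aut(U)\mid \mu\text{ is realized by an automorphism of }\cA\}.
\]

The fine gradings were classified in \cite{HPP,BSZ,BZ} for matrix algebras, in \cite{E98} for the octonions, and in \cite{DM,EKF4} for the Albert algebra. Elduque and Kochetov \cite{EKWeyl} (see also \cite{EKbook}) then computed all the Weyl groups. Their result is the following table, in which $\chr\FF\ne2$ for the Albert algebra.
\[
\begin{array}{l|l|l|c}
\text{algebra}&U&W(\Gamma)&\text{Theorem}\\ \hline
M_n(\FF)&\ZZ^{k-1}\times T&T^{k-1}\rtimes(\Aut(T,\beta)\times\Sym(k))&\ref{th:matrix}\\ \hline
\text{octonions}&\ZZ^2&\text{Weyl group of type }G_2&\ref{th:G2}\\
&\ZZ_2^3&GL_3(2)&\ref{th:Z23}\\ \hline
\text{Albert}&\ZZ^4&\text{Weyl group of type }F_4&\ref{th:F4}\\
&\ZZ_2^5&\text{stabilizer of }\ZZ_2^3\text{ in }GL_5(2)&\ref{th:Z25}\\
&\ZZ\times\ZZ_2^3&\Aut(\ZZ\times\ZZ_2^3)&\ref{th:ZZ23}\\
&\ZZ_3^3&SL_3(3)&\ref{th:Z33}
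\end{array}
\]
We prove every line of the table, including the action on $U$. As in \cite{EKWeyl}, the starting point is the list of fine gradings with their universal groups. Apart from that list, we quote only textbook facts on Cayley algebras, Peirce decompositions and root systems.

For matrix algebras, the proof in \cite{EKWeyl} lifts equivalences to graded modules, determines $\Aut(\Gamma)$ and $\Stab(\Gamma)$, and then forms the quotient. In Section \ref{se:matrix} we read off the Weyl group from the idempotents of degree zero. The outline is that of Yu's argument for the compact group $PU(n)$ \cite[\S2]{Yu}, here made to work in all characteristics. More general associative algebras are treated in \cite{RE}. For the octonions, the arguments of \cite{EKWeyl} are already short, and Section \ref{se:octonions} reproduces them with minor changes.

The main simplification concerns the Albert algebra (Section \ref{se:Albert}). For the first three gradings, \cite{EKWeyl} constructs automorphisms from elements of the spin group and their half-spin representations. Related triples play a similar role in \cite{AO}, which deals with Jordan pairs and triple systems. We use instead the classical Peirce reflections (see \cite{Jac}), for which Lemma \ref{le:reflection} gives a closed formula. On $\ZZ^4$ they induce the reflections in the short roots, and on $\ZZ_2^5$ they induce transvections. On $\ZZ\times\ZZ_2^3$ they induce both the change of sign and the transvections. All remaining generators come from automorphisms of the octonions.

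For the $\ZZ_3^3$-grading, \cite{EKWeyl} relies on a normal form for pairs of generators of the Okubo algebra, proved in \cite{E09}. We work with the multiplication table in a homogeneous basis. The description of the Albert algebra as a twisted group algebra of $\ZZ_3^3$, and the idea of exploiting the symmetry of this description, are due to Griess \cite{Griess}. We derive the table from the definition of the grading, after which a single nontrivial identity has to be checked. The associator that excludes determinant $-1$ is taken from \cite{EKWeyl}.

\section{Matrix algebras}\label{se:matrix}

\subsection{Gradings on matrix algebras}

Let $\cD=M_\ell(\FF)$ be graded by a finite group $T$ so that each component $\cD_t$, $t\in T$, is spanned by an invertible matrix $X_t$, with $X_0=1$. Write
\[
X_uX_v=\xi(u,v)X_{u+v},\qquad \beta(u,v)=\xi(u,v)/\xi(v,u),
\]
so that $X_uX_v=\beta(u,v)X_vX_u$. Let $\Aut(T,\beta)$ be the group of automorphisms of $T$ that preserve $\beta$.

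Let $\eps_1,\dots,\eps_k$ be the standard basis of $\ZZ^k$, and let $\ZZ^k_0\cong\ZZ^{k-1}$ be the subgroup generated by the differences $\eps_i-\eps_j$. The grading $\Gamma_{\cM}(T,k)$ on $\cR=M_k(\FF)\otimes\cD$ is defined by
\[
\deg(E_{ij}\otimes X_t)=(\eps_i-\eps_j,\,t)\in\ZZ^k_0\times T.
\]
Its universal group is $\ZZ^k_0\times T$, and every fine grading on $M_n(\FF)$ is equivalent to one of these, with $k\ell=n$ (see \cite{HPP,BSZ,BZ} or \cite[Chapter 2]{EKbook}).

\subsection{The Weyl group of $\Gamma_{\cM}(T,k)$}

The case $k=1$ is a standard argument on twisted group algebras.

\begin{lemma}\label{le:division}
An element $\alpha\in\Aut(T)$ is realized by an automorphism of $\cD$ if and only if it preserves $\beta$.
\end{lemma}

\begin{proof}
For necessity, apply the automorphism to $X_uX_v=\beta(u,v)X_vX_u$. Conversely, if $\alpha$ preserves $\beta$, then the $2$-cocycle $\eta(u,v)=\xi(u,v)/\xi(\alpha u,\alpha v)$ is symmetric. So the unital associative algebra with basis $Y_t$, $t\in T$, and product $Y_uY_v=\eta(u,v)Y_{u+v}$ is commutative. As $\FF$ is algebraically closed, this algebra has a homomorphism onto $\FF$. The images $\chi_t$ of the units $Y_t$ are nonzero and satisfy $\chi_u\chi_v=\eta(u,v)\chi_{u+v}$. This says exactly that $X_t\mapsto\chi_tX_{\alpha t}$ is an automorphism of $\cD$.
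\end{proof}

\begin{theorem}\label{th:matrix}
The Weyl group of $\Gamma=\Gamma_{\cM}(T,k)$ consists of the maps
\begin{equation}\label{eq:matrix}
(x,t)\mapsto(\pi x,\ \alpha t+f(x)),
\end{equation}
where $\pi\in\Sym(k)$, $\alpha\in\Aut(T,\beta)$ and $f\in\Hom(\ZZ^k_0,T)$. Hence
\[
W(\Gamma)\cong T^{k-1}\rtimes(\Aut(T,\beta)\times\Sym(k)),
\]
where $T^{k-1}$ is the quotient of $T^k$ by the diagonal, with the natural action.
\end{theorem}

\begin{proof}
Suppose that $\vphi$ realizes $\mu$. Since $\mu$ preserves the torsion subgroup $T$, we can write $\mu(x,t)=(\gamma x,\alpha t+f(x))$ with $\gamma\in\Aut(\ZZ^k_0)$, $\alpha\in\Aut(T)$ and $f\in\Hom(\ZZ^k_0,T)$. The elements $E_{ii}\otimes1$ are the primitive idempotents of $\cR_0\cong\FF^k$, so $\vphi$ permutes them, say by $\pi$. Therefore
\[
\vphi(E_{ij}\otimes\cD)=E_{\pi(i)\pi(j)}\otimes\cD\quad\text{for all }i,j.
\]
This gives $\gamma=\pi$. For $i=j=1$ it also gives an automorphism of $\cD$ realizing $\alpha$, so $\alpha$ preserves $\beta$.

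Conversely, $\pi$ is realized by conjugation by a permutation matrix, and $\alpha$ is realized by $\id\otimes\psi$, with $\psi$ given by Lemma \ref{le:division}. Every $f$ has the form $f(x)=\sum_i x_it_i$, where $(t_1,\dots,t_k)\in T^k$ is unique modulo the diagonal. Conjugation by $\diag(X_{t_1},\dots,X_{t_k})$ realizes $(x,t)\mapsto(x,t+f(x))$. So all the maps \eqref{eq:matrix} lie in $W(\Gamma)$.

Finally, the map \eqref{eq:matrix} determines $(\pi,\alpha,f)$, and conjugation by $(\pi,\alpha,0)$ sends $f$ to $\alpha f\pi^{-1}$. This is the stated semidirect product.
\end{proof}

\section{The algebra of octonions}\label{se:octonions}

Let $\cC$ be the Cayley algebra over $\FF$, with norm $n$, polar form $n(x,y)=n(x+y)-n(x)-n(y)$ and conjugation $\bar x=n(x,1)1-x$. Automorphisms preserve the norm and commute with conjugation, and
\begin{equation}\label{eq:comp}
\overline{xy}=\bar y\bar x,\qquad \bar x(xy)=n(x)y=(yx)\bar x
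\end{equation}
(see \cite[Chapter 1]{SV}). We fix a \emph{good basis} $e_1,e_2,u_1,u_2,u_3,v_1,v_2,v_3$. With $j$ taken modulo $3$, the nonzero products of its elements are
\begin{equation}\label{eq:good}
\begin{aligned}
e_1^2&=e_1,& e_1u_j&=u_je_2=u_j,& u_jv_j&=-e_1,& u_ju_{j+1}&=-u_{j+1}u_j=v_{j+2},\\
e_2^2&=e_2,& e_2v_j&=v_je_1=v_j,& v_ju_j&=-e_2,& v_jv_{j+1}&=-v_{j+1}v_j=u_{j+2}.
\end{aligned}
\end{equation}
The pairs $\{e_1,e_2\}$ and $\{u_j,v_j\}$ are mutually orthogonal hyperbolic pairs for $n$. Also $\bar e_1=e_2$, $\bar u_j=-u_j$ and $\bar v_j=-v_j$. The following automorphisms, where $\pi\in\Sym(3)$, are visible in \eqref{eq:good}:
\begin{align*}
\theta&\colon\ e_1\leftrightarrow e_2,\quad u_j\leftrightarrow v_j;\\
\vphi_\pi&\colon\ e_r\mapsto e_r,\quad u_j\mapsto\sgn(\pi)u_{\pi(j)},\quad v_j\mapsto\sgn(\pi)v_{\pi(j)}.
\end{align*}

\subsection{Fine gradings on the algebra of octonions}

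The \emph{Cartan grading} is given by $\deg e_r=0$ and $\deg u_j=\eps_j=-\deg v_j$. Its universal group $\ZZ^2$ is generated by $\eps_1,\eps_2,\eps_3$ subject to $\eps_1+\eps_2+\eps_3=0$.

Now let $\chr\FF\ne2$. Let $\cB$ be a unital subalgebra on which $n$ is nondegenerate, and let $w\perp\cB$ with $n(w)=-1$. The Cayley--Dickson doubling process \cite[\S1.5]{SV} shows that $\cB\oplus\cB w$ is again such a subalgebra, with
\begin{equation}\label{eq:CD}
(a+bw)(c+dw)=(ac+\bar db)+(da+b\bar c)w,\qquad n(a+bw)=n(a)-n(b).
\end{equation}
Starting from $\FF1$ and adjoining $w_1,w_2,w_3$ in turn, we obtain $\cC$. The \emph{$\ZZ_2^3$-grading} assigns to $w_1,w_2,w_3$ the standard basis $c_1,c_2,c_3$ of its universal group $\ZZ_2^3$. Its eight components are mutually orthogonal nonisotropic lines.

By \cite{E98}, every fine grading on $\cC$ is equivalent to one of these two.

\subsection{Cartan grading}

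The nonzero degrees $\pm\eps_j$ are the short roots of a root system $\Phi$ of type $G_2$. The Weyl group of $\Phi$ is $\Aut\Phi=\{\pm1\}\times\Sym(3)$.

\begin{theorem}\label{th:G2}
The Weyl group of the Cartan grading on $\cC$ is $\Aut\Phi$.
\end{theorem}

\begin{proof}
The only sets of three short roots with sum zero are $\pm\{\eps_1,\eps_2,\eps_3\}$, so $W(\Gamma)\subset\{\pm1\}\times\Sym(3)$. Conversely, $\theta$ realizes $-1$ and $\vphi_\pi$ realizes $\pi$.
\end{proof}

\subsection{$\ZZ_2^3$-grading}

\begin{theorem}\label{th:Z23}
If $\chr\FF\ne2$, the Weyl group of the $\ZZ_2^3$-grading on $\cC$ is $\Aut(\ZZ_2^3)=GL_3(2)$.
\end{theorem}

\begin{proof}
Given $\mu\in\Aut(\ZZ_2^3)$, choose $w_i'\in\cC_{\mu(c_i)}$ of norm $-1$. The degrees $\mu(c_i)$ are independent, so each $w_i'$ is orthogonal to the unital subalgebra generated by its predecessors. By \eqref{eq:CD}, the triples $(w_i)$ and $(w_i')$ produce the same multiplication table. Thus $w_i\mapsto w_i'$ extends to an automorphism, which realizes $\mu$.
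\end{proof}

\section{The Albert algebra}\label{se:Albert}

From now on $\chr\FF\ne2$. The Albert algebra is the Jordan algebra of Hermitian $3\times3$ matrices over $\cC$. In the notation of \cite{EKF4}, it is
\[
\cA=\bigoplus_{i\in\ZZ_3}\bigl(\FF E_i\oplus\iota_i(\cC)\bigr),
\]
where $E_1,E_2,E_3$ are orthogonal idempotents with sum $1$. The remaining products are given by commutativity and
\begin{equation}\label{eq:albert}
\begin{gathered}
E_i\iota_i(x)=0,\qquad E_{i+1}\iota_i(x)=E_{i+2}\iota_i(x)=\tfrac12\iota_i(x),\\
\iota_i(x)\iota_{i+1}(y)=\iota_{i+2}(\bar x\bar y),\qquad
\iota_i(x)\iota_i(y)=2n(x,y)(E_{i+1}+E_{i+2}).
\end{gathered}
\end{equation}
Each $\vphi\in\Aut(\cC)$ has an \emph{extension} to $\cA$, which fixes the $E_i$ and sends $\iota_i(x)$ to $\iota_i(\vphi x)$.

\subsection{Fine gradings on the Albert algebra}

By \cite{DM,EKF4}, every fine grading on $\cA$ is equivalent to one of the following four, and the groups indicated are universal. In this section $T=\ZZ_2^3$, and $\cC_t$, $t\in T$, are the components of the $\ZZ_2^3$-grading on $\cC$.

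\smallskip\noindent\underline{Cartan grading}.
Let $\eps_0,\dots,\eps_3$ be an orthonormal basis of $\RR^4$ and put $\rho=\frac12\sum_j\eps_j$. The group $U\cong\ZZ^4$ is the lattice generated by the $\eps_j$ and $\rho$. The $E_i$ have degree $0$, and for $j=1,2,3$ the other degrees are
\begin{equation}\label{eq:cartan}
\begin{array}{c|ccc}
&i=1&i=2&i=3\\ \hline
\deg\iota_i(e_1)=-\deg\iota_i(e_2)&\eps_0&-\rho&\rho-\eps_0\\
\deg\iota_i(u_j)=-\deg\iota_i(v_j)&\eps_j&\eps_0+\eps_j-\rho&\eps_j-\rho
\end{array}
\end{equation}

\smallskip\noindent\underline{$\ZZ_2^5$-grading}.
Here $U=\ZZ_2a\oplus\ZZ_2b\oplus T$ and the $E_i$ have degree $0$. The lines $\iota_1(\cC_t)$, $\iota_2(\cC_t)$, $\iota_3(\cC_t)$ have degrees $a+t$, $b+t$, $a+b+t$, respectively.

\smallskip\noindent\underline{$\ZZ\times\ZZ_2^3$-grading}.
Fix $\bi\in\FF$ with $\bi^2=-1$, and put
\[
S^\pm=E_3-E_2\pm\tfrac{\bi}{2}\iota_1(1),\qquad \nu_\pm(z)=\iota_2(z)\pm\bi\,\iota_3(\bar z).
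\]
The components are
\begin{align*}
\cA_{(0,0)}&=\FF E_1\oplus\FF(E_2+E_3),&\cA_{(0,u)}&=\iota_1(\cC_u)\quad(0\ne u\in T),\\
\cA_{(\pm2,0)}&=\FF S^\pm,&\cA_{(\pm1,u)}&=\nu_\pm(\cC_u)\quad(u\in T).
\end{align*}

\smallskip\noindent\underline{$\ZZ_3^3$-grading}.
Assume that $\chr\FF\ne3$, and fix a primitive cube root of unity $\omega$. Put $\tau=\vphi_{(123)}$ and $\ti_i(x)=\iota_i(\tau^ix)$. The rules \eqref{eq:albert} remain valid for the $\ti_i$, except that
\[
\ti_i(x)\ti_{i+1}(y)=\ti_{i+2}(x*y),\quad\text{where } x*y=\tau(\bar x)\tau^2(\bar y)
\]
is the Okubo product. Index the good basis by the nonzero elements of $\ZZ_3^2$:
\[
x_{(1,0)}=e_1,\qquad x_{(-1,0)}=e_2,\qquad x_{(j-1,1)}=u_j,\qquad x_{(1-j,-1)}=v_j.
\]
The component of degree $g=(p,k)\in\ZZ_3^2\times\ZZ_3$ is spanned by
\[
X_{(0,k)}=\sum_i\omega^{-ik}E_i,\qquad
X_{(p,k)}=\frac12\sum_i\omega^{-ik}\,\ti_i(x_p)\quad(p\ne0).
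\]
These are the common eigenvectors of the three automorphisms of order $3$ by which the grading is defined in \cite{EKF4,EKWeyl}.

\subsection{Peirce reflections}

Write $L_s$ for multiplication by $s\in\cA$.

\begin{lemma}\label{le:reflection}
Let $x\in\cC$ with $n(x)=1$, and let $i\in\ZZ_3$. There is an automorphism $\sigma=\sigma_{i,x}$ of $\cA$ that fixes $E_i$, interchanges $E_{i+1}$ and $E_{i+2}$, and satisfies
\begin{align*}
\sigma(\iota_i(z))&=\iota_i\bigl(n(x,z)x-z\bigr)&&\text{for }z\in\cC,\\
\sigma(Y)&=\iota_i(x)Y&&\text{for }Y\in\iota_{i+1}(\cC)\oplus\iota_{i+2}(\cC).
\end{align*}
\end{lemma}

\begin{proof}
Put $y=\frac12\iota_i(x)$ and $s=E_i+y$. Then $y^2=E_{i+1}+E_{i+2}$ and $s^2=1$, so $\frac12(1+s)$ is an idempotent. On its Peirce spaces $\cA(1)$, $\cA(\frac12)$, $\cA(0)$, the operator $L_s$ acts as $1$, $0$, $-1$. The Peirce multiplication rules \cite[Chapter III]{Jac} show that $\cA$ is $\ZZ_2$-graded, with even part $\cA(1)\oplus\cA(0)$ and odd part $\cA(\frac12)$. Hence $\sigma=2L_s^2-\id$, which is $1$ on the even part and $-1$ on the odd part, is an automorphism.

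The values of $\sigma$ on the idempotents and on $\iota_i(\cC)$ follow from
\[
sE_i=E_i,\qquad sE_{i+1}=sE_{i+2}=\tfrac12y,\qquad s\,\iota_i(z)=n(x,z)(E_{i+1}+E_{i+2}).
\]
On $\iota_{i+1}(\cC)\oplus\iota_{i+2}(\cC)$ we have $L_s=\frac12+L_y$, and $L_y^2=\frac14$ by \eqref{eq:albert} and \eqref{eq:comp}. So on this subspace $\sigma=2(\frac12+L_y)^2-\id=2L_y$.
\end{proof}

\subsection{Cartan grading}

The $24$ nonzero degrees in \eqref{eq:cartan} are $\pm\eps_j$ and $\frac12(\pm\eps_0\pm\eps_1\pm\eps_2\pm\eps_3)$. They are the short roots of the root system $\Phi$ of type $F_4$, whose long roots are the vectors of squared length $2$ in $U$. The group $\Aut\Phi$ is the Weyl group of $\Phi$. It is generated by the reflections in the simple roots
\begin{equation}\label{eq:simple}
\eps_1-\eps_2,\qquad\eps_2-\eps_3,\qquad\eps_3,\qquad\tfrac12(\eps_0-\eps_1-\eps_2-\eps_3)
\end{equation}
(see \cite[VI.4.9]{Bou}). The four vectors in each column of \eqref{eq:cartan} form an orthonormal basis, and vectors from different columns have inner product $\pm\frac12$.

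\begin{theorem}\label{th:F4}
The Weyl group of the Cartan grading on $\cA$ is $\Aut\Phi$.
\end{theorem}

\begin{proof}
An element of $W(\Gamma)$ permutes the short roots. It is orthogonal, because $\sum_{\lambda\text{ short}}(\lambda,v)^2=6(v,v)$ for all $v\in\RR^4$. It preserves $U$, so it lies in $\Aut\Phi$.

By \eqref{eq:cartan}, the extension of $\vphi_\pi$ realizes the permutation $\pi$ of $\eps_1,\eps_2,\eps_3$. This accounts for the first two roots in \eqref{eq:simple}, and it remains to realize the reflection $r_\lambda$ in a short root $\lambda$.

Choose $i$ and a hyperbolic pair $\{z,z'\}$ from the good basis such that $\iota_i(z)$ and $\iota_i(z')$ have degrees $\lambda$ and $-\lambda$. Then $n(z+z')=1$; let $\sigma=\sigma_{i,z+z'}$. This automorphism preserves $\cA_0$, interchanges $\iota_i(z)$ and $\iota_i(z')$, and acts as $-1$ on the other components of $\iota_i(\cC)$, whose degrees are orthogonal to $\lambda$. If $Y$ lies in any of the remaining components, of degree $\gamma$ say, then
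\[
\sigma(Y)=\iota_i(z)Y+\iota_i(z')Y\in\cA_{\gamma+\lambda}\oplus\cA_{\gamma-\lambda}.
\]
Since $(\gamma,\lambda)=\pm\frac12$, one of $\gamma\pm\lambda$ is $r_\lambda(\gamma)$. The other has squared length $3$ and is not in the support. Thus $\sigma$ realizes $r_\lambda$.
\end{proof}

\subsection{$\ZZ_2^5$-grading}

For each $t\in T$, choose $y_t\in\cC_t$ of norm $1$, with $y_0=1$. The $y_t$ are mutually orthogonal, so Lemma \ref{le:reflection} gives, for all $u\in T$,
\begin{equation}\label{eq:homog}
\begin{gathered}
\sigma_{i,y_t}(\iota_i(y_u))=\begin{cases}\iota_i(y_u)&\text{if }u=t,\\-\iota_i(y_u)&\text{if }u\ne t,\end{cases}\\
\sigma_{i,y_t}\ \text{interchanges}\ \iota_{i+1}(\cC_u)\ \text{and}\ \iota_{i+2}(\cC_{u+t}).
\end{gathered}
\end{equation}

\begin{theorem}\label{th:Z25}
The Weyl group of the $\ZZ_2^5$-grading on $\cA$ is $\{\mu\in\Aut(\ZZ_2^5)\mid\mu(T)=T\}$.
\end{theorem}

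\begin{proof}
The complement of the support is $T\setminus\{0\}$, so $W(\Gamma)$ preserves $T$.

By \eqref{eq:homog}, $\sigma_{1,y_t}$ and $\sigma_{2,y_t}$ realize the maps that fix $T$ pointwise and send $(a,b)$ to $(a,\,a+b+t)$ and $(a+b+t,\,b)$, respectively. For $t=0$, these two maps generate the group $GL_2(2)$ of $\langle a,b\rangle$. Composing each with its counterpart for general $t$ gives $(a,b)\mapsto(a,b+t)$ and $(a,b)\mapsto(a+t,b)$. By Theorem \ref{th:Z23}, extensions of automorphisms of $\cC$ realize all of $\Aut(T)$, with $a$ and $b$ fixed. We have obtained the two diagonal blocks and the off-diagonal block of the stabilizer of $T$, and these generate it.
\end{proof}

\subsection{$\ZZ\times\ZZ_2^3$-grading}

\begin{theorem}\label{th:ZZ23}
The Weyl group of the $\ZZ\times\ZZ_2^3$-grading on $\cA$ is $\Aut(\ZZ\times\ZZ_2^3)$.
\end{theorem}

\begin{proof}
Every automorphism of $\ZZ\times T$ has the form $(m,u)\mapsto(\pm m,\,\alpha u+mt)$ with $\alpha\in\Aut(T)$ and $t\in T$. By Theorem \ref{th:Z23}, extensions of automorphisms of $\cC$ realize the maps $(m,u)\mapsto(m,\alpha u)$.

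From \eqref{eq:albert} we get $2S^\pm\iota_2(z)=\nu_\pm(z)$ and $2S^\pm\iota_3(\bar z)=\pm\bi\,\nu_\pm(z)$. Hence
\[
\cA_{(\pm1,u)}=S^\pm\iota_2(\cC_u)=S^\pm\iota_3(\cC_u).
\]
By \eqref{eq:homog}, the reflection $\sigma_{1,y_t}$ preserves every $\cA_{(0,u)}$ and sends $\iota_2(\cC_u)$ to $\iota_3(\cC_{u+t})$. It sends $S^\pm$ to $-S^\mp$ if $t=0$, and to $-S^\pm$ if $t\ne0$. So it realizes $(m,u)\mapsto(-m,u)$ in the first case and $(m,u)\mapsto(m,u+mt)$ in the second.
\end{proof}

\subsection{$\ZZ_3^3$-grading}

For $g,h\in\ZZ_3^3$, put
\[
\psi(g,h)=(g_3-h_3)(g_1h_2-g_2h_1),\qquad
\kappa(g,h)=\begin{cases}1&\text{if $g,h$ are linearly dependent},\\-\frac12&\text{otherwise}.\end{cases}
\]
Both functions are symmetric. In our basis, Griess's description \cite{Griess} takes the following form.

\begin{lemma}\label{le:table}
$X_gX_h=\kappa(g,h)\,\omega^{\psi(g,h)}X_{g+h}$ for all $g,h\in\ZZ_3^3$.
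\end{lemma}

\begin{proof}
By \eqref{eq:good}, the nonzero Okubo products of basis elements are
\begin{align*}
e_1*e_1&=e_2,& e_1*v_j&=-v_{j+2},& u_j*e_1&=-u_{j+1},\\
u_j*u_j&=v_j,& u_j*u_{j+1}&=-v_{j+2},& u_j*v_{j+2}&=-e_1,
\end{align*}
and their images under $\theta\colon x_p\mapsto x_{-p}$. In other words, $x_p*x_q$ equals $x_{p+q}$ if $q=p$, equals $-x_{p+q}$ if $\det(p,q)=-1$, and is $0$ otherwise. Moreover, $n(x_p,x_q)$ is $1$ if $q=-p$ and $0$ otherwise.

Write $g=(p,k)$ and $h=(q,l)$. Put $c(m)=\frac12(\omega^m+\omega^{-m})$, which is $1$ for $m=0$ and $-\frac12$ for $m=\pm1$. If $p=q=0$, then $X_gX_h=X_{g+h}$. If $p=0\ne q$, then $X_gX_h=c(k)X_{g+h}$. If $p,q\ne0$, then
\begin{multline*}
X_gX_h=\frac14\sum_i\omega^{-i(k+l)}\,\ti_i\bigl(\omega^{l-k}x_p*x_q+\omega^{k-l}x_q*x_p\bigr)\\
+n(x_p,x_q)\,c(k+l)\,X_{(0,k+l)}.
\end{multline*}
This is $c(k\mp l)X_{g+h}$ when $q=\pm p$, and it is $-\frac12\omega^{(k-l)\det(p,q)}X_{g+h}$ when $\det(p,q)\ne0$. Each case agrees with the statement.
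\end{proof}

\begin{theorem}\label{th:Z33}
If $\chr\FF\ne2,3$, the Weyl group of the $\ZZ_3^3$-grading on $\cA$ is $SL_3(3)$.
\end{theorem}

\begin{proof}
The function $\kappa$ is invariant under $GL_3(3)$. If $\mu\in SL_2(3)$ acts on the first two coordinates, then it also preserves $\psi$, so $X_g\mapsto X_{\mu g}$ is an automorphism realizing $\mu$.

Next consider the cyclic shift $\zeta(g)=(g_2,g_3,g_1)$. Put $f(g)=g_1g_2g_3$ and $A_i=h_ig_{i+1}g_{i+2}+g_ih_{i+1}h_{i+2}$. Then $\psi(g,h)=A_2-A_1$ and $\psi(\zeta g,\zeta h)=A_3-A_2$. Since $-2=1$ in $\ZZ_3$, we get
\[
\psi(\zeta g,\zeta h)-\psi(g,h)=A_1+A_2+A_3=f(g+h)-f(g)-f(h).
\]
Thus $X_g\mapsto\omega^{f(g)}X_{\zeta g}$ is an automorphism realizing $\zeta$. The conjugates of the above $SL_2(3)$ by powers of $\zeta$ contain all elementary matrices, so $SL_3(3)\subset W(\Gamma)$.

As $SL_3(3)$ has index $2$ in $GL_3(3)$, it now suffices to exclude the interchange of the first two coordinates. Let $X,Y,Z$ be the elements $X_g$ with $g=(1,0,0)$, $(0,1,0)$, $(0,0,1)$. Lemma \ref{le:table} gives
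\[
(XY)Z=\omega\,X(YZ)=\omega^{-1}\,Y(XZ)=\tfrac14X_{(1,1,1)}.
\]
An automorphism that interchanges $\FF X$ and $\FF Y$ and preserves $\FF Z$ would turn the first equality into $(XY)Z=\omega\,Y(XZ)$. This would force $\omega=\omega^{-1}$, a contradiction.
\end{proof}

\end{document}
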